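\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\title{Ordered cycles and cones with Tur\'an exponent $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a zero-one matrix $A$, let $\ex(n,A)$ be the largest number of $1$-entries in an $n\times n$ zero-one matrix avoiding $A$. We prove that
$$A=\begin{pmatrix}0\cdots0&1\cdots1\\ T&P\end{pmatrix}\qquad\text{satisfies}\qquad \ex(n,A)\leq n^{\frac43+o(1)}$$
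for every acyclic matrix $T$ and every permutation matrix $P$. This is an ordered analogue of a theorem of Faudree and Simonovits (1983).

Pach and Tardos (2006) found arbitrarily long ordered cycles with extremal number $\Omega(n^{\frac43})$, far above the Tur\'an number of the unordered cycle. Our theorem shows that their exponent is exact for some cycle of every even length at least six. The previous upper bounds for these cycles, due to Methuku and Tomon and to Janzer, Janzer, Magnan and Methuku, have exponent $\frac32$. We also obtain, for every $t$, an infinite family of matrices with exponent exactly $2-\frac{2}{2t+1}$. The proof combines a recursion for the number of hexagons with the Marcus--Tardos theorem and an entropy argument of Gishboliner and Li.
\end{abstract}

\section{Introduction}

The \emph{Tur\'an number} $\ex(n,H)$ of a graph $H$ is the largest number of edges in an $n$-vertex graph with no copy of $H$. The Erd\H{o}s--Stone theorem \cite{ES46} gives its asymptotics whenever $\chi(H)\geq 3$, but for most bipartite graphs even the exponent is unknown. Two classical upper bounds are relevant here. Bondy and Simonovits \cite{BS74} proved that $\ex(n,C_{2k})=O(n^{1+\frac1k})$. Faudree and Simonovits \cite{FS83} proved that $\ex(n,H)=O(n^{\frac43})$ if $H$ is obtained from a tree by joining a new vertex to all vertices of one color class by internally disjoint paths of length two.

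An \emph{ordered graph} is a graph with a linear order on its vertices. Its Tur\'an number $\ex_<(n,H)$ is defined in the same way, except that copies have to respect the order. Pach and Tardos \cite{PT06} determined the asymptotics of $\ex_<(n,H)$ unless $H$ is \emph{ordered bipartite}, that is, unless its vertex set is the union of two independent intervals. This remaining case is most conveniently described by matrices.

A zero-one matrix $M$ \emph{contains} a zero-one matrix $A$ if some submatrix of $M$ of the same size as $A$ has a $1$-entry wherever $A$ does. Otherwise, $M$ is \emph{$A$-free}. We write $w(M)$ for the \emph{weight} of $M$, its number of $1$-entries, and $\ex(n,A)$ for the largest weight of an $A$-free $n\times n$ matrix. If $A$ is the bi-adjacency matrix of an ordered bipartite graph $H$, then $\ex(n,A)$ and $\ex_<(n,H)$ agree up to a factor $O(\log n)$ \cite{PT06}. Hence all of our results also hold for ordered graphs. We call $A$ \emph{acyclic}, a \emph{tree} or a \emph{cycle} if its graph is a forest, a tree or a cycle, respectively.

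The exponent of acyclic matrices is now known. Marcus and Tardos \cite{MT04} proved that $\ex(n,P)=O(n)$ for every permutation matrix $P$. After partial results in \cite{KTTW19,PT06}, Gishboliner and Li \cite{GL26} recently proved that $\ex(n,T)\leq n^{1+o(1)}$ for every acyclic $T$. By a construction of Pettie and Tardos \cite{PT25}, the factor $n^{o(1)}$ here can be as large as $2^{\Omega(\sqrt{\log n})}$.

In the presence of cycles, the order can change the exponent. Disproving a conjecture of F\"uredi and Hajnal \cite{FH92}, Pach and Tardos \cite{PT06} showed that every \emph{positive} cycle has extremal number $\Omega(n^{\frac43})$, however long it is (see Section \ref{sect:cycles} for the definition). They obtained a matching upper bound when all of the infinitely many positive cycles are forbidden at once. For a single cycle, Methuku and Tomon \cite{MT19} proved the bound $O(n^{\frac32})$ provided that the cycle is $x$-monotone. They conjectured that cycles of length six have extremal number $\Theta(n^{\frac43})$, a problem also considered in \cite{GKMTTV18}. They further conjectured that $\ex(n,A)\leq n^{2-\frac1t+o(1)}$ if no row of $A$ has more than $t$ $1$-entries. The latter was proved by Janzer, Janzer, Magnan and Methuku \cite{JJMM24}, and it gives $n^{\frac32+o(1)}$ for every cycle.

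In this paper we reach the exponent $\frac43$ for a large class of matrices. Let $T$ be an acyclic matrix, and let $P$ be a matrix with the same number of rows that has at most one $1$-entry in each row and column. We call the matrix
$$C(T,P)=\left(\begin{array}{c|c}0\cdots0&1\cdots1\\ \hline T&P\end{array}\right)$$
a \emph{cone}. See Figure \ref{fig:cones} for examples. The graph of a cone is a subgraph of one of the graphs in the Faudree--Simonovits theorem. The forest may be ordered arbitrarily, and so may the midpoints of the paths of length two.

\begin{figure}[ht]
\[
\left(\begin{array}{c|cccc}
0&1&1&1&1\\ \hline
1&0&1&0&0\\
1&0&0&0&1\\
1&1&0&0&0\\
1&0&0&1&0
\end{array}\right),\qquad
\left(\begin{array}{ccc|cc}
0&0&0&1&1\\ \hline
0&0&1&1&0\\
0&1&1&0&0\\
1&1&0&0&0\\
1&0&0&0&1
\end{array}\right),\qquad
\left(\begin{array}{ccc|cccc}
0&0&0&1&1&1&1\\ \hline
1&0&1&0&0&1&0\\
0&1&0&1&0&0&0\\
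1&1&0&0&0&0&1\\
0&0&1&0&1&0&0
\end{array}\right)
\]
\caption{Three cones: a theta graph, a positive cycle of length $10$, and a cone over a tree.}
\label{fig:cones}
\end{figure}

\begin{theorem}\label{thm:main}
If $A$ is a cone, then
$$\ex(n,A)\leq n^{\frac43+o(1)}.$$
\end{theorem}

The exponent is sharp whenever the graph of $A$ contains a $6$-cycle, by the construction of Benson \cite{B66}. It is also sharp for cones of arbitrarily large girth.

\begin{theorem}\label{thm:cycles}
Let $A$ be a cycle of length at least $6$ whose first row has its $1$-entries in the last two columns. Then $\ex(n,A)\leq n^{\frac43+o(1)}$. If $A$ is also positive, then
$$\ex(n,A)=n^{\frac43+o(1)}.$$
There is such a positive cycle of length $2k$ for every $k\geq 3$.
\end{theorem}

So one forbidden cycle can have the same effect on the exponent as the whole family of positive cycles. For $k\geq4$, Theorem \ref{thm:cycles} determines the exponent of an ordered bipartite graph in a case where it is strictly larger than that of the underlying graph. We know of no earlier example of this in the literature. The case $k=3$ gives the exponent conjectured by Methuku and Tomon for all six matrices of the $6$-cycle, though not the exact order of magnitude.

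Theorem \ref{thm:main} also leads to tight bounds with larger exponents. For a matrix $A$, let $A^{(t)}$ be obtained by adding $t-1$ all-$1$ rows at the top and $t-1$ all-$1$ columns on the left.

\begin{theorem}\label{thm:border}
If $A$ is a cone and $t\geq1$, then
$$\ex(n,A^{(t)})\leq n^{2-\frac{2}{2t+1}+o(1)}.$$
This exponent is exact if $A=C(T,P)$, where $T$ is a single all-$1$ column and $P$ is any permutation matrix that is sufficiently large in terms of $t$.
\end{theorem}

Section \ref{sect:hooks} contains an overview of the argument and three counting lemmas, and Section \ref{sect:tree} contains an embedding lemma for trees. Theorems \ref{thm:main}, \ref{thm:cycles} and \ref{thm:border} are proved in Sections \ref{sect:main}, \ref{sect:cycles} and \ref{sect:border}, respectively. Section \ref{sect:remarks} discusses what remains open.

\subsection{Preliminaries}

Logarithms are to base $2$, and $H(\cdot)$ denotes Shannon entropy. A \emph{line} of a matrix is a row or a column. For sets of integers, $X<Y$ means that every element of $X$ is smaller than every element of $Y$. If $n$ is a power of $2$, a \emph{dyadic partition} of $[n]$ is a partition into intervals of equal length, and its parts are \emph{dyadic intervals}.

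We use the Marcus--Tardos theorem in the following form, which follows from the square case by adding all-$0$ lines.

\begin{theorem}[Marcus, Tardos \cite{MT04}]\label{thm:MT}
For every permutation matrix $\Pi$ there is a constant $c_\Pi$ such that every $\Pi$-free $a\times b$ matrix has weight at most $c_\Pi(a+b)$.
\end{theorem}

For an $n\times n$ zero-one matrix $M$, let
$$g(M)=\tr\big((MM^{\top})^2\big)\qquad\text{and}\qquad h(M)=\tr\big((MM^{\top})^3\big).$$
These count the closed walks of length $4$ and $6$ in the graph of $M$ that start at a row. The numbers $w(M)$, $g(M)$ and $h(M)$ are the sums of the second, fourth and sixth powers of the singular values of $M$. We need the following standard facts.
\begin{itemize}
\item $h(M)$ is the sum of the squares of the entries of $MM^\top M$.
\item $g(M)\leq\sqrt{w(M)h(M)}$, by the Cauchy--Schwarz inequality.
\item $h(M)\geq (w(M)/n)^6$, as the largest singular value is at least $w(M)/n$.
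\item $h^{1/6}$ is a norm (the Schatten $6$-norm). Hence, if $M=M_1+\dots+M_m$, then $h(M)\leq m^6\max_i h(M_i)$.
\end{itemize}

Finally, the following version of an argument of Erd\H{o}s and Simonovits \cite{ES70} allows us to assume that no line is much heavier than the average.

\begin{lemma}\label{lemma:degrees}
Let $A$ be a matrix with no all-$0$ line, let $\alpha>1$, and let $B$ be a power of $2$ with $B^{\alpha-1}\geq4$. Suppose that the following holds whenever $n$ is a sufficiently large power of $2$ and $d\geq n^{\alpha-1}$: every $n\times n$ matrix of weight at least $dn/2$ with at most $Bd$ $1$-entries in each line contains $A$. Then $\ex(n,A)=O(n^\alpha)$.
\end{lemma}

\begin{proof}
Let $n$ be a large power of $B$, and let $M$ be an $A$-free $n\times n$ matrix of weight $dn=\ex(n,A)$. Suppose that $d\geq n^{\alpha-1}$. Then the lines of weight more than $Bd$ cover more than half of the $1$-entries, as otherwise we could replace them by all-$0$ lines and apply the hypothesis. There are fewer than $n/B$ such rows, so they are covered by $B$ submatrices of size $\frac nB\times\frac nB$. The same is true for the columns. Thus $\ex(n,A)\leq 4B\ex(n/B,A)$. Whatever the value of $d$, we get
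$$\frac{\ex(n,A)}{n^\alpha}\leq\max\left\{1,\frac{\ex(n/B,A)}{(n/B)^\alpha}\right\}.$$
This proves the bound for powers of $B$. The general case follows because $\ex(n,A)$ is nondecreasing in $n$.
\end{proof}

\section{Hexagons and hooks}\label{sect:hooks}

\begin{definition}
A \emph{hook} of $M$ is a quadruple $(u,y,x,v)$, where $u<x$ are rows, $v<y$ are columns, and $M(u,y)=M(x,y)=M(x,v)=1$. Its \emph{poles} are $(u,v)$, its \emph{corner} is $(x,y)$, and its \emph{stem} is $(u,y,x)$.
\end{definition}

For a set $\cB$ of hooks, let $f_\cB(u,v)$ be the number of hooks in $\cB$ with poles $(u,v)$, and let $\|f_\cB\|^2=\sum_{u,v}f_\cB(u,v)^2$.

If $\cP$ and $\cQ$ are partitions of the rows and of the columns into intervals, a \emph{cell} of $\cP\times\cQ$ is a set $X\times Y$ with $X\in\cP$ and $Y\in\cQ$. The \emph{horizontal block} $M_X$ is obtained from $M$ by changing all entries outside the rows $X$ to $0$. The \emph{vertical block} $M^Y$ is defined in the same way using the columns $Y$. We write
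$$h_\cP(M)=\sum_{X\in\cP}h(M_X)\qquad\text{and}\qquad h^\cQ(M)=\sum_{Y\in\cQ}h(M^Y).$$

\subsection{Overview of the proof}

Let $M$ avoid the cone $C(T,P)$ and have at most $\Delta$ $1$-entries in each line. We will show that $h(M)\leq n^{o(1)}\Delta^2w(M)$. If $\Delta$ is comparable to $d=w(M)/n$, then together with $h(M)\geq d^6$ this gives $d\leq n^{\frac13+o(1)}$.

Cut $M$ into blocks so that the $1$-entries of each line are split into about $K$ equal groups. Up to a constant factor and an error term, $h(M)$ counts pairs of hooks with the same poles. For given poles, about $K^2$ cells are available to the corners.
\begin{itemize}
\item Suppose that the corners typically occupy only $O(K)$ of these cells. Then an $\Omega(1/K)$ fraction of the pairs have both corners in the same cell. Such a pair forms a hexagon, one half of which lies in a horizontal block and the other half in a vertical block. Hence the blocks contain many hexagons, and we can use induction.
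\item Otherwise, by the Marcus--Tardos theorem, many hooks can be grouped into bundles whose corners form a high lexicographic power of $P$. We fix the row $u$ and embed $T$ into the graph formed by the stems $(u,y,x)$ and the columns $v$. The lexicographic power makes it possible to prescribe the order of the rows $x$ and the order of the columns $y$ simultaneously, which produces the cone.
\end{itemize}

\subsection{Three counting lemmas}

In this subsection, $M$ is an $n\times n$ matrix with at most $\Delta$ $1$-entries in each line, and $\cH$ is the set of all its hooks. Degenerate walks are handled by comparison with shorter closed walks, as in the work of Janzer \cite{J23}.

\begin{lemma}\label{lemma:hooks}
$\sqrt{h(M)}\leq 6\|f_\cH\|+6\Delta\sqrt{w(M)}$.
\end{lemma}

\begin{proof}
If two of the three rows or two of the three columns of a closed walk of length $6$ coincide, then the walk consists of a closed walk of length $4$ and one edge traversed back and forth. So at most $6\Delta g(M)\leq6\Delta\sqrt{w(M)h(M)}$ of the walks counted by $h(M)$ are of this kind. The remaining walks are $6$-cycles, and each $6$-cycle is counted six times.

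Given a $6$-cycle, let $x$ be its last row, and let $v<y$ be the two neighbors of $x$ on the cycle. If $u$ is the other neighbor of $y$, then $(u,y,x,v)$ is a hook. The rest of the cycle is one of the $(MM^\top M)(u,v)$ walks of length $3$ from $u$ to $v$. Hence the number of $6$-cycles is at most
$$\sum_{u,v}f_\cH(u,v)\cdot(MM^\top M)(u,v)\leq\|f_\cH\|\sqrt{h(M)}.$$
Altogether, $h(M)\leq 6\|f_\cH\|\sqrt{h(M)}+6\Delta\sqrt{w(M)h(M)}$.
\end{proof}

\begin{lemma}\label{lemma:stems}
Let $\cB$ be a set of hooks in which every stem occurs at most $D$ times. Then
$$\|f_\cB\|^2\leq D\Delta\sqrt{w(M)h(M)}.$$
\end{lemma}

\begin{proof}
Let $c(u,x)=(MM^\top)(u,x)$, and let $m(u,x,v)$ be the number of columns $y$ such that $(u,y,x,v)\in\cB$. Then $m(u,x,v)\leq c(u,x)$ and $\sum_v m(u,x,v)\leq Dc(u,x)$. For given $u$ and $v$, at most $\Delta$ rows $x$ have $m(u,x,v)>0$. Therefore
$$\|f_\cB\|^2\leq\Delta\sum_{u,x,v}m(u,x,v)^2\leq D\Delta\sum_{u,x}c(u,x)^2=D\Delta g(M),$$
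and the lemma follows.
\end{proof}

\begin{lemma}\label{lemma:cells}
Let $\cR$ be a set of hooks. Suppose that for every $(u,v)$, the corners of the hooks in $\cR$ with poles $(u,v)$ lie in at most $N$ cells of $\cP\times\cQ$. Then
$$\|f_\cR\|^2\leq N\sqrt{h_\cP(M)h^\cQ(M)}.$$
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $\|f_\cR\|^2$ is at most $N$ times the number of ordered pairs of hooks $(u,y,x,v)$ and $(u,y',x',v)$ whose corners lie in the same cell.

Fix $x'\in X\in\cP$ and $y\in Y\in\cQ$. In every such pair, $x',v,x,y$ is a walk in $M_X$, and $x',y',u,y$ is a walk in $M^Y$. Hence the number of pairs is at most $\sum_{x',y}U(x',y)V(x',y)$, where
$$U=\sum_{X\in\cP}M_X(M_X)^\top M_X\qquad\text{and}\qquad V=\sum_{Y\in\cQ}M^Y(M^Y)^\top M^Y.$$
The summands of $U$ are supported on disjoint sets of rows, so the squares of the entries of $U$ sum to $h_\cP(M)$. Likewise, the squares of the entries of $V$ sum to $h^\cQ(M)$. A second application of the Cauchy--Schwarz inequality completes the proof.
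\end{proof}

\section{Embedding the tree}\label{sect:tree}

The proof of the following lemma is adapted from Gishboliner and Li \cite{GL26}, and all three of its steps come from their paper. Their theorem cannot be used as a black box here, because we need the extra information about the types of the embedded vertices.

\begin{lemma}\label{lemma:tree}
Let $T$ be a $k\times\ell$ tree with $k,\ell\geq2$, and let $0<\epsilon<1$. There is a positive integer $r$ such that the following holds for all sufficiently large $n$. Let $G$ be a bipartite graph with vertex classes $S\neq\emptyset$ and $[n]$, in which every $s\in S$ has a \emph{type} in $[k]^r$. Suppose that
\begin{itemize}
\item every $s\in S$ has degree at least $n^\epsilon$, and
\item every $v\in[n]$ has equally many neighbors of each type.
\end{itemize}
Then there are a word $\tau$ over $[k]$ of length less than $r$, vertices $s_1,\dots,s_k\in S$, and vertices $v_1<\dots<v_\ell$ in $[n]$ such that the type of $s_i$ starts with $(\tau,i)$ for every $i$, and $s_iv_j\in E(G)$ whenever $T(i,j)=1$.
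\end{lemma}

\begin{proof}
Let $b=\lceil\ell^{4/\epsilon}\rceil$, $m=4b^\ell/\epsilon$ and $\Lambda=k^k\ell^\ell$. Choose $r$ such that
\begin{equation}\label{eq:r}
\frac{k\log m}{r}<\log\Lambda-\log(\Lambda-1).
\end{equation}

\textbf{Step 1.} We split the neighborhoods of the vertices of $S$.

Let $z=\lceil\log_b n\rceil$, and identify $[n]$ with the first $n$ leaves of the complete $b$-ary tree of depth $z$. For a node $\omega$, let $d(s,\omega)$ be the number of neighbors of $s$ among the leaves below $\omega$, and let $e(\omega)=\sum_s d(s,\omega)$. Among the children $\omega'$ of an internal node $\omega$, call the $\ell-1$ with the largest $d(s,\omega')$ \emph{heavy} for $s$, breaking ties arbitrarily. An edge $sv$ receives a \emph{mark} at $\omega$ if $v$ is below a child of $\omega$ that is not heavy for $s$.

A neighbor of $s$ can be described by recording, at each level, either which heavy child is taken or that there is a mark, and then naming the child taken at each mark. So the number of edges at $s$ with at most $\epsilon z/2$ marks is at most
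$$\ell^zb^{\epsilon z/2}\leq(bn)^{3\epsilon/4}\leq n^\epsilon/2.$$
Hence there are at least $\epsilon z|E(G)|/4$ marks in total. As $e(\omega)$ sums to $z|E(G)|$ over the internal nodes, some internal node $\omega$ carries at least $\epsilon e(\omega)/4>0$ marks.

Suppose that the child $\omega'$ of $\omega$ is not heavy for $s$, and let $W$ consist of $\omega'$ and the heavy children. Then $d(s,\omega')=\min_{\nu\in W}d(s,\nu)$. So the number of marks at $\omega$ is at most $\sum_W\sum_s\min_{\nu\in W}d(s,\nu)$, where $W$ runs over all sets of $\ell$ children of $\omega$. Consequently, some $W$ satisfies
$$\sum_{s\in S}\min_{\nu\in W}d(s,\nu)\geq \frac{e(\omega)}{m}.$$
Let $V_1<\dots<V_\ell$ be the sets of leaves below the elements of $W$. Form the subgraph $G'$ of $G$ by keeping, for every $s$, exactly $\min_{\nu\in W}d(s,\nu)$ edges from $s$ to each $V_j$. Then $|E(G')|\geq e(\omega)/m$.

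\textbf{Step 2.} We choose $\tau$.

Let $\mathbf{s}\mathbf{v}$ be a uniformly random edge of $G'$, and let $(I_1,\dots,I_r)$ be the type of $\mathbf{s}$. Given $\mathbf{v}=v$, every type has probability at most $\deg_G(v)/(k^r\deg_{G'}(v))$. By Jensen's inequality,
$$H(I_1,\dots,I_r\mid\mathbf{v})\geq r\log k-\log\mathbb{E}\frac{\deg_G(\mathbf{v})}{\deg_{G'}(\mathbf{v})}\geq r\log k-\log\frac{e(\omega)}{|E(G')|}\geq r\log k-\log m.$$
By the chain rule and averaging, there are $p\in[r]$ and a value $\tau$ of $(I_1,\dots,I_{p-1})$ such that
$$H\big(I_p\mid\mathbf{v},\,(I_1,\dots,I_{p-1})=\tau\big)\geq\log k-\frac{\log m}{r}.$$
Let $G''$ consist of the edges $sv$ of $G'$ for which the type of $s$ starts with $\tau$. Give $s$ the \emph{label} $i$ if its type starts with $(\tau,i)$, and give $v$ the label $j$ if $v\in V_j$. For a uniformly random edge $\mathbf{s}\mathbf{v}$ of $G''$, we now have
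\begin{equation}\label{eq:labels}
H(\mathrm{label}(\mathbf{s})\mid\mathbf{v})\geq\log k-\frac{\log m}{r}\qquad\text{and}\qquad H(\mathrm{label}(\mathbf{v})\mid\mathbf{s})=\log\ell.
\end{equation}

\textbf{Step 3.} We embed $T$ at random.

List the vertices of the graph of $T$ so that each vertex after the first has exactly one earlier neighbor, its parent. Rows will be mapped to $S$ and columns to $[n]$. Map the first vertex to the appropriate end of a uniformly random edge of $G''$. Map every later vertex to a uniformly random $G''$-neighbor of the image of its parent. By induction, the image of each edge of $T$ is uniformly distributed on $E(G'')$.

Thus, conditioned on the images of all earlier vertices, the label of the image of a row has entropy at least $\log k-\frac{\log m}{r}$, and the label of the image of a column has entropy $\log\ell$, by \eqref{eq:labels}. By the chain rule and \eqref{eq:r}, the vector of all $k+\ell$ labels has entropy at least
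$$\log\Lambda-\frac{k\log m}{r}>\log(\Lambda-1).$$
This vector has only $\Lambda$ possible values, so each of them has positive probability. Take an outcome in which the image $s_i$ of row $i$ has label $i$ and the image $v_j$ of column $j$ has label $j$, for all $i$ and $j$. These vertices have the required properties.
\end{proof}

\section{Cones -- Proof of Theorem \ref{thm:main}}\label{sect:main}

By adding rows, columns and $1$-entries, we may assume that $A=C(T,P)$, where $T$ is a $k\times\ell$ tree with $k,\ell\geq2$ and $P$ is a $k\times k$ permutation matrix. Let $\pi$ be the permutation with $P(i,\pi(i))=1$. Throughout this section, $0<\epsilon<1$ is fixed, and $n$ is a power of $2$ that is sufficiently large in terms of $A$ and $\epsilon$.

The main step is to compare an $A$-free matrix with its blocks.

\begin{lemma}\label{lemma:blocks}
There is a constant $c=c(A,\epsilon)\geq1$ with the following property. Let $M$ be an $A$-free $n\times n$ matrix with at most $\Delta$ $1$-entries in each line, and let $K\geq1$. Let $\cP$ and $\cQ$ be dyadic partitions of the rows and of the columns. Suppose that the $1$-entries of each column lie in at most $2K$ horizontal blocks, and the $1$-entries of each row lie in at most $2K$ vertical blocks. Then
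$$h(M)\leq\max\left\{n^{5\epsilon}\Delta^2w(M),\ cK\sqrt{h_\cP(M)h^\cQ(M)}\right\}.$$
\end{lemma}

\begin{proof}
Let $r$ be given by Lemma \ref{lemma:tree}, and let $q=k^r$. Order $[k]^r$ lexicographically, and define the permutation $\sigma$ of $[k]^r$ by
$$\sigma(a_1,\dots,a_r)=(\pi(a_1),\dots,\pi(a_r)).$$
Let $\Pi$ be the $q\times q$ permutation matrix with $\Pi(a,\sigma(a))=1$.

Set $R=\lceil3q/\epsilon\rceil$. If $|\cP|=2^p$, then for $0\leq i\leq R$ let $\cP_i$ be the dyadic partition with $2^{\lceil ip/R\rceil}$ parts. Thus $\cP_0=\{[n]\}$, $\cP_R=\cP$, and each part of $\cP_{i-1}$ contains at most $2n^{1/R}$ parts of $\cP_i$. Define $\cQ_0,\dots,\cQ_R$ in the same way.

A \emph{frame} consists of indices $i,j\in[R]$ and two increasing sequences of disjoint intervals $(X_a)_{a\in[k]^r}$ and $(Y_a)_{a\in[k]^r}$. Here the $X_a$ are parts of $\cP_i$ lying in a single part of $\cP_{i-1}$, and the $Y_a$ are parts of $\cQ_j$ lying in a single part of $\cQ_{j-1}$. The \emph{cells of the frame} are the $q$ sets $X_a\times Y_{\sigma(a)}$. A position $(x,y)$ belongs to a cell of at most
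\begin{equation}\label{eq:frames}
R^2(2n^{1/R})^{2q}\leq n^\epsilon
\end{equation}
frames. A \emph{bundle} is a frame together with $q$ hooks that have the same poles $(u,v)$, such that every cell of the frame contains the corner of one of these hooks, and $v$ precedes all the intervals $Y_a$.

Fix a maximal family of bundles no two of which share a hook. Let $\cR$ be the set of hooks that are in none of these bundles.

\begin{claim}\label{claim:rest}
Let $c_0=2(2c_\Pi+2)^{2R}$. For every $(u,v)$, the corners of the hooks in $\cR$ with poles $(u,v)$ lie in at most $c_0K$ cells of $\cP\times\cQ$.
\end{claim}

\begin{proof}
Call a cell \emph{occupied} if it contains one of these corners, and let $N(i,j)$ be the number of occupied cells of $\cP_i\times\cQ_j$. Each of the corners $(x,y)$ satisfies $M(x,v)=M(u,y)=1$, so $N(i,0)\leq2K$ and $N(0,j)\leq2K$.

Let $i,j\geq1$, and consider an occupied cell of $\cP_{i-1}\times\cQ_{j-1}$. Form the zero-one matrix that records which cells of $\cP_i\times\cQ_j$ inside it are occupied, and delete its all-$0$ lines. Suppose that the resulting matrix has size $\alpha\times\beta$. As $v<y$ for every corner $(x,y)$, each of its columns corresponds to an interval that either contains $v$ or lies entirely to the right of $v$. At most one column is of the first kind. The remaining columns form a $\Pi$-free matrix, since a copy of $\Pi$ would give a bundle made of hooks of $\cR$, contradicting maximality. By Theorem \ref{thm:MT}, the whole matrix has weight at most $(c_\Pi+1)(\alpha+\beta)$.

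Over all occupied cells of $\cP_{i-1}\times\cQ_{j-1}$, the numbers $\alpha$ sum to $N(i,j-1)$ and the numbers $\beta$ sum to $N(i-1,j)$. Thus
$$N(i,j)\leq(c_\Pi+1)\big(N(i,j-1)+N(i-1,j)\big).$$
By induction, $N(i,j)\leq 2K(2c_\Pi+2)^{i+j}$.
\end{proof}

\begin{claim}\label{claim:bundles}
One can select a hook from every bundle of the family so that no stem occurs more than $n^{2\epsilon}$ times among the selected hooks.
\end{claim}

\begin{proof}
Fix a row $u$ and a frame. Let $\mathcal{F}$ be any nonempty set of bundles of our family that have this frame and whose first pole is $u$. Let $S$ be the set of stems of their hooks. We show that some element of $S$ occurs in fewer than $n^\epsilon$ bundles of $\mathcal{F}$.

Suppose not. Define a bipartite graph $G$ between $S$ and $[n]$ by joining $(u,y,x)$ to $v$ if $(u,y,x,v)$ belongs to a bundle of $\mathcal{F}$. Give $(u,y,x)$ the type $a$ if $(x,y)\in X_a\times Y_{\sigma(a)}$. Since the bundles share no hooks, every vertex of $S$ has degree at least $n^\epsilon$. For the same reason, the number of neighbors of $v$ of any given type equals the number of bundles of $\mathcal{F}$ with poles $(u,v)$.

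So we can apply Lemma \ref{lemma:tree} to get a word $\tau$, stems $s_i=(u,y_i,x_i)$ for $i\in[k]$, and columns $v_1<\dots<v_\ell$. We have $M(u,y_i)=M(x_i,y_i)=1$ for every $i$, and $M(x_i,v_j)=1$ whenever $T(i,j)=1$. It remains to check the order of these rows and columns.

The type $a$ of $s_i$ starts with $(\tau,i)$, so $u<x_1<\dots<x_k$. The word $\sigma(a)$ starts with $(\pi(\tau),\pi(i))$, where $\pi$ is applied to each letter of $\tau$. Hence $y_i<y_{i'}$ if and only if $\pi(i)<\pi(i')$. Finally, every $v_j$ has a neighbor in $G$, so it is a pole of a bundle of $\mathcal{F}$ and precedes all of $y_1,\dots,y_k$. Therefore $M$ contains $A$, a contradiction.

Now start with all bundles of the family that have the given frame and first pole $u$. While some of them remain, take a stem that occurs in at least one but fewer than $n^\epsilon$ of the remaining bundles. Select the hook with this stem from each of these bundles, and then discard them. Each stem is used fewer than $n^\epsilon$ times in this process. Do this for every $u$ and every frame. A stem $(u,y,x)$ determines $u$, and by \eqref{eq:frames} it occurs with at most $n^\epsilon$ frames. The claim follows.
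\end{proof}

Let $\cB$ be the set of selected hooks. All hooks of a bundle have the same poles, so $f_\cH=f_\cR+qf_\cB$. Write $h=h(M)$ and $w=w(M)$. The two claims and Lemmas \ref{lemma:hooks}, \ref{lemma:stems} and \ref{lemma:cells} give
$$\sqrt h\leq 6\sqrt{c_0K}\,\big(h_\cP(M)h^\cQ(M)\big)^{\frac14}+6qn^\epsilon\big(\Delta\sqrt{wh}\big)^{\frac12}+6\Delta\sqrt w.$$
If $h>n^{5\epsilon}\Delta^2w$, then the last two terms sum to at most $(6qn^{-\epsilon/4}+6n^{-5\epsilon/2})\sqrt h\leq\sqrt h/2$. In this case $h\leq144c_0K\sqrt{h_\cP(M)h^\cQ(M)}$, so we can take $c=144c_0$.
\end{proof}

Next, we iterate Lemma \ref{lemma:blocks}. Passing to vertical blocks makes the rows lighter, while passing to horizontal blocks makes the columns lighter, so the two weights may drift apart. However, the two kinds of blocks enter the lemma with equal exponents. The drift therefore behaves like a simple random walk, and its cost is negligible.

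\begin{lemma}\label{lemma:hexagons}
If $M$ is an $A$-free $n\times n$ matrix with at most $\Delta$ $1$-entries in each line, then
$$h(M)\leq n^{7\epsilon}\Delta^2w(M).$$
\end{lemma}

\begin{proof}
Choose an integer $N$ with $\frac32\sqrt N+2\leq\epsilon N$. Let $K=n^{1/N}$ and $L=c(1+\log n)^{12}$, where $c$ is the constant in Lemma \ref{lemma:blocks}. For integers $a,b\geq0$, define
$$F(a,b)=\max\frac{h(M)}{K^{a+b}w(M)},$$
where $M$ runs over the nonzero $A$-free $n\times n$ matrices with at most $K^a$ $1$-entries in each row and at most $K^b$ in each column. If $a=0$, then $h(M)$ is the sum of the cubes of the column weights, so $F(0,b)\leq K^b$. Similarly, $F(a,0)\leq K^a$.

\begin{claim}\label{claim:recursion}
If $a,b\geq1$, then
$$F(a,b)\leq L\max\left\{n^{5\epsilon}K^{|a-b|},\ \sqrt{F(a-1,b)F(a,b-1)}\right\}.$$
\end{claim}

\begin{proof}
Let $M$ attain $F(a,b)$. For a $1$-entry $(x,y)$, let $Y(x,y)$ be the longest dyadic interval containing $y$ in which row $x$ has at most $K^{a-1}$ $1$-entries. Let $X(x,y)$ be the longest dyadic interval containing $x$ in which column $y$ has at most $K^{b-1}$ $1$-entries. Classify the $1$-entries by the lengths of these two intervals. There are at most $(1+\log n)^2$ classes, so the matrix $M'$ formed by one of them satisfies
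$$h(M)\leq(1+\log n)^{12}h(M').$$
Let $\cP$ and $\cQ$ be the dyadic partitions with the lengths belonging to this class.

Suppose that row $x$ of $M'$ has a $1$-entry $(x,y)$ with $y\in Y\in\cQ$. Then $Y=Y(x,y)$, so the row has at most $K^{a-1}$ $1$-entries in $Y$. Moreover, unless $Y=[n]$, row $x$ of $M$ has more than $K^{a-1}$ $1$-entries in the dyadic interval of length $2|Y|$ containing $Y$. Fewer than $K$ dyadic intervals of length $2|Y|$ have this property. Hence the $1$-entries of row $x$ of $M'$ lie in at most $2K$ vertical blocks. The analogous statements hold for the columns.

All blocks of $M'$ are $A$-free, so by the definition of $F$,
$$h^\cQ(M')\leq F(a-1,b)K^{a+b-1}w(M)\qquad\text{and}\qquad h_\cP(M')\leq F(a,b-1)K^{a+b-1}w(M).$$
Now apply Lemma \ref{lemma:blocks} to $M'$ with $K^{\max\{a,b\}}$ in place of $\Delta$, and divide by $K^{a+b}w(M)$.
\end{proof}

Let
$$\psi(a,b)=\sqrt N+\frac{(a-b)^2+a+b}{4\sqrt N}.$$
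Then $\psi(a,b)\geq|a-b|$ by the AM--GM inequality, and $\psi(a-1,b)+\psi(a,b-1)=2\psi(a,b)$. Hence Claim \ref{claim:recursion} and induction on $a+b$ give
$$F(a,b)\leq n^{5\epsilon}L^{a+b}K^{\psi(a,b)}.$$
To finish the proof, we may assume that $M$ is nonzero and $1\leq\Delta\leq n$. Choose $0\leq a\leq N$ with $\Delta\leq K^a\leq K\Delta$. As $\psi(a,a)\leq\frac32\sqrt N$, we get
$$h(M)\leq F(a,a)K^{2a}w(M)\leq n^{5\epsilon}L^{2N}K^{\frac32\sqrt N+2}\Delta^2w(M).$$
Here $K^{\frac32\sqrt N+2}\leq n^\epsilon$ by the choice of $N$, and $L^{2N}\leq n^\epsilon$ because $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Lemma \ref{lemma:degrees} with $\alpha=\frac43+3\epsilon$ and a suitable constant $B$. Let $M$ be an $A$-free $n\times n$ matrix of weight at least $dn/2$ with at most $Bd$ $1$-entries in each line. By Lemma \ref{lemma:hexagons},
$$\left(\frac d2\right)^6\leq h(M)\leq n^{7\epsilon}(Bd)^2\cdot Bdn.$$
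Thus $d\leq4Bn^{\frac{1+7\epsilon}{3}}<n^{\alpha-1}$. So the hypothesis of Lemma \ref{lemma:degrees} holds, and $\ex(n,A)=O(n^{\frac43+3\epsilon})$. As $\epsilon$ can be arbitrarily small, the theorem follows.
\end{proof}

\section{Ordered cycles}\label{sect:cycles}

Let $A$ be a cycle. Regard its $1$-entries as points in the plane, and join the two points in each line by a segment. This gives a closed polygonal curve. The cycle is \emph{positive} if this curve can be oriented so that its winding number is nonnegative around every point off the curve. In particular, $A$ is positive if the curve does not cross itself.

\begin{theorem}[Pach, Tardos \cite{PT06}]\label{thm:PT}
There are $n\times n$ matrices of weight $\Omega(n^{\frac43})$ that contain no positive cycle.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
Delete the first row of $A$. Let $P$ consist of the last two columns of what remains, and let $T$ consist of the other columns. The graph of $T$ is a path. Each column of $P$ has exactly one $1$-entry, and these two entries are in different rows because the cycle has length at least $6$. So $A=C(T,P)$ is a cone, and the upper bound follows from Theorem \ref{thm:main}. If $A$ is positive, Theorem \ref{thm:PT} gives the lower bound.

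For $k\geq3$, let $Z_k$ be the $k\times k$ matrix whose $1$-entries are $(k,k)$ and the positions $(i,j)$ with $i+j\in\{k,k+1\}$. The middle matrix of Figure \ref{fig:cones} is $Z_5$. The matrix $Z_k$ is a cycle of length $2k$, and its first row has its $1$-entries in the last two columns. Its curve runs down the last column, goes left along the last row, and returns to the first row along a staircase. This curve does not cross itself, so $Z_k$ is positive.
\end{proof}

Reflecting or transposing a matrix does not change its extremal number. So Theorem \ref{thm:cycles} applies whenever one of the four boundary lines of the cycle has its $1$-entries in the first two or in the last two positions. This is always the case for a $6$-cycle, since its three $0$-entries form a $3\times3$ permutation pattern, and every such pattern uses a corner. Combined with Benson's lower bound \cite{B66}, this gives $\ex(n,A)=n^{\frac43+o(1)}$ for all six matrices of the $6$-cycle.

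\section{Bordered cones -- Proof of Theorem \ref{thm:border}}\label{sect:border}

For the upper bound we use the reduction argument of Erd\H{o}s and Simonovits \cite{ES70}, which is compatible with the order. As in Section \ref{sect:main}, we may assume that $A$ has no all-$0$ line. We proceed by induction on $t$. The case $t=1$ is Theorem \ref{thm:main}.

Let $t\geq2$ and $\gamma=\frac{2}{2t-1}$, so that $\ex(n,A^{(t-1)})\leq n^{2-\gamma+o(1)}$. Fix
$$\alpha>2-\frac{2}{2t+1}=1+\frac{1}{1+\gamma}.$$
We verify the hypothesis of Lemma \ref{lemma:degrees} for $A^{(t)}$. Let $d\geq n^{\alpha-1}\geq n^{\frac35}$, and let $M$ be an $n\times n$ matrix of weight at least $dn/2$ with at most $Bd$ $1$-entries in each line. By the usual convexity argument, $M$ has $\Omega(d^4)$ all-$1$ submatrices of size $2\times2$. So some $1$-entry $(x,y)$ is the top left entry of $\Omega(d^3/n)$ of them.

Let $M'$ be the submatrix formed by the rows $x'>x$ with $M(x',y)=1$ and the columns $y'>y$ with $M(x,y')=1$. It has at most $Bd$ rows and at most $Bd$ columns, and
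$$w(M')=\Omega(d^3/n)=\Omega\big(d^{3-\frac{1}{\alpha-1}}\big).$$
As $3-\frac1{\alpha-1}>2-\gamma$, the matrix $M'$ contains $A^{(t-1)}$ if $n$ is large. Adding row $x$ and column $y$ gives a copy of $A^{(t)}$. Hence $\ex(n,A^{(t)})=O(n^\alpha)$, which proves the upper bound.

For the lower bound we use a theorem of Bukh and Conlon \cite{BC18}. Consider a tree with $e$ edges, an independent set of roots, and $a$ other vertices. Suppose that every set $U$ of non-root vertices meets at least $|U|e/a$ edges. Then, for some constant $p$, there are $n$-vertex graphs with $\Omega(n^{2-\frac ae})$ edges in which no $p$ distinct copies of the tree agree on the roots.

Take the tree that consists of two adjacent vertices, each joined to $t$ leaves, and let the leaves be the roots. Here $a=2$ and $e=2t+1$, and the condition holds. If $T$ is an all-$1$ column and $P$ is a permutation matrix with at least $p$ rows, then the graph of $C(T,P)^{(t)}$ contains $p$ copies of this tree with the same roots. Indeed, the roots are the first $t$ rows and the first $t$ columns, and each $1$-entry of $P$ gives a copy. Now take a bipartite subgraph of the Bukh--Conlon graph with at least half of its edges. Its bi-adjacency matrix shows that $\ex(n,C(T,P)^{(t)})=\Omega(n^{2-\frac{2}{2t+1}})$. \qed

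\section{Concluding remarks}\label{sect:remarks}

Our results determine exponents, but not orders of magnitude. Every application of Lemma \ref{lemma:blocks} loses at least a constant factor, and we do not know whether the $o(1)$ term in Theorem \ref{thm:main} can be removed. In particular, we have not proved the bound $O(n^{\frac43})$ that Methuku and Tomon \cite{MT19} conjectured for $6$-cycles.

Theorem \ref{thm:cycles} also does not cover every cycle. It restricts the positions of three consecutive vertices, while the remaining vertices may be ordered arbitrarily. The restriction comes from Claim \ref{claim:bundles}, where we control the order of the columns $v_j$ and the order of the columns $y_i$, but cannot interleave the two sets. We expect that it is not needed.

\begin{conjecture}
If $A$ is a cycle of length at least $6$, then
$$\ex(n,A)\leq n^{\frac43+o(1)}.$$
\end{conjecture}

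\end{document}
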